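\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\WW}{\mathcal W}
\newcommand{\TT}{\mathcal T}
\newcommand{\aff}{\mathrm{aff}}
\DeclareMathOperator{\Pc}{Pc}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Fix}{Fix}

\title{Co-Hopfian Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise, in terms of the Coxeter diagram, the finitely generated Coxeter groups which are isomorphic to none of their proper subgroups. As a consequence, the rigidity theorem of Caprace and Przytycki for bipolar Coxeter groups extends from automorphisms to arbitrary injective endomorphisms: these are inner-by-graph away from the affine factors, on which they are induced by affine maps.
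\end{abstract}

\maketitle

\section{Introduction}

Rigidity theorems for Coxeter groups assert that the walls and half-spaces of the Cayley graph can be recovered from the abstract group. They usually compare two generating sets of the whole group. It is natural to ask what survives when one of the two sets generates only a subgroup, abstractly isomorphic to the ambient group.

Let $W$ be a finitely generated Coxeter group with Coxeter generating set $S$. Caprace and Przytycki \cite{CP} call $W$ \textbf{bipolar} if $S$ can be chosen so that, for each $s\in S$, the complement in the Cayley graph of any tubular neighbourhood of the wall of $s$ has exactly two components. Examples are the infinite irreducible $2$-spherical Coxeter groups, and the infinite ones acting properly and cocompactly on a contractible manifold and having no finite factor. The main result of \cite{CP} is that all Coxeter generating sets of a bipolar group are conjugate. In particular, each automorphism is \textbf{inner-by-graph}, that is, a product of an inner automorphism and an automorphism permuting $S$. We strengthen this as follows. Throughout, the infinite dihedral group counts as affine.

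\begin{thm}\label{thm:bipolar}
Let $W$ be a bipolar Coxeter group. Write $W=W_0\times W_{\aff}$, where $W_{\aff}$ is the product of the irreducible affine factors and $W_0$ is the product of the remaining ones.
\begin{enumerate}[(i)]
\item If $W_{\aff}$ is trivial, then any Coxeter generating set of any subgroup of $W$ isomorphic to $W$ is conjugate to $S$.
\item Every injective endomorphism of $W$ maps each of $W_0$ and $W_{\aff}$ into itself. It is an inner-by-graph automorphism on $W_0$, and it is induced by an affine transformation on $W_{\aff}$.
\end{enumerate}
\end{thm}

The new point is surjectivity. A group is \textbf{co-Hopfian} if all its injective endomorphisms are surjective. We deduce Theorem~\ref{thm:bipolar} from a characterisation of this property among all finitely generated Coxeter groups.

Two elements of $S$ are \textbf{adjacent} if their product has finite order. Paths and connected components in $S$ refer to this relation. For $J\subset S$ we put $W_J=\la J\ra$, and $J^\perp$ is the set of elements of $S\setminus J$ commuting with all of $J$. A \textbf{decomposition} of $S$ is an expression $S=A\cup B$ in which no element of $A\setminus B$ is adjacent to an element of $B\setminus A$. It gives a splitting $W=W_A*_{W_C}W_B$, where $C=A\cap B$. We call the decomposition \textbf{loose} if $W_C$ is properly contained both in its normaliser in $W_A$ and in its normaliser in $W_B$.

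An irreducible affine subset $T\subset S$ with $|T|\geq 3$ is \textbf{expandable} if for each connected component $D$ of $S\setminus(T\cup T^\perp)$, some element of $T$ is adjacent to no element of $D$. This includes the case $S=T\cup T^\perp$.

\begin{thm}\label{thm:main}
Let $W$ be a finitely generated Coxeter group and let $S$ be any Coxeter generating set. Then $W$ is co-Hopfian if and only if the following two conditions hold.
\begin{enumerate}[(a)]
\item There is no loose decomposition of $S$.
\item There is no expandable subset of $S$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:decide}
There is an algorithm deciding from the Coxeter diagram whether a Coxeter group is co-Hopfian.
\end{cor}

\begin{cor}\label{cor:racg}
A right-angled Coxeter group is co-Hopfian if and only if any two non-adjacent generators $u,v$ are joined by a path containing no common neighbour of $u$ and $v$.
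\end{cor}

The theorem of \cite{CP} unified results of Charney--Davis \cite{CD}, Franzsen--Howlett--M\"uhlherr \cite{FHM} and Caprace--M\"uhlherr \cite{CM}. Generating sets of the whole group are by now well understood. Howlett, M\"uhlherr and Nuida \cite{HMN}, building on \cite{TwistRigid}, characterised the Coxeter groups in which all of them are conjugate. Recently Fioravanti \cite{Fio} proved the Twist Conjecture, which completed the solution of the isomorphism problem. These results do not concern proper subgroups. The conclusion of Theorem~\ref{thm:bipolar}(i) holds exactly when $W$ is co-Hopfian and all its Coxeter generating sets are conjugate. Hence Theorem~\ref{thm:main} and \cite{HMN} together determine all Coxeter groups for which it holds.

The closest precedent for Theorem~\ref{thm:main} is due to Caprace \cite[Corollary~B]{Cap}, who proved it for $2$-spherical groups. There (a) is automatic and (b) says that there is no affine factor. One-ended hyperbolic groups are co-Hopfian by Sela \cite{Sela} and, in the presence of torsion, by Moioli \cite{Moi}, who also treated splittings over finite groups. Delzant and Potyagailo \cite{DP} gave a criterion in terms of splittings for geometrically finite Kleinian groups. Endomorphisms of Coxeter groups sending each generator to a conjugate of itself are studied in \cite{MPS}.

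As in \cite{Sela,DP}, we iterate an endomorphism in order to find a splitting, but we use no limiting action on a real tree. We pass to a minimal parabolic subgroup which is mapped properly into itself, and record for each of its reflections the last iterated image containing it. A proper parabolic subgroup sees only boundedly many of these \emph{levels}. This strongly constrains the walls crossing a chain of walls of distinct levels.

\medskip

Section~\ref{sec:Coxeter} contains the facts on roots and reflection subgroups that we need. In Section~\ref{sec:bipolar} we derive Theorem~\ref{thm:bipolar} and the corollaries from Theorem~\ref{thm:main}. In Section~\ref{sec:geometric} we analyse \emph{geometric} endomorphisms, which respect half-spaces. In Section~\ref{sec:char} we reduce to that case and prove Theorem~\ref{thm:main}.

\section{Coxeter groups}\label{sec:Coxeter}

\subsection{Preliminaries}

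For the material of this subsection see \cite{Davis,Kra}. A subset $J\subset S$ is \textbf{spherical} if $W_J$ is finite, and \textbf{irreducible} if it cannot be partitioned into two non-empty commuting subsets. We say that $J$ \textbf{separates} $S$ if $S\setminus J$ is disconnected. An infinite irreducible Coxeter group is virtually abelian if and only if it is affine \cite{MV}.

A conjugate of $W_J$ is a \textbf{parabolic} subgroup of rank $|J|$. A proper inclusion of parabolic subgroups increases the rank. Intersections of parabolic subgroups are parabolic, so each subset $Z\subset W$ has a \textbf{parabolic closure} $\Pc(Z)$. The group $W$ is virtually torsion-free. It has finitely many conjugacy classes of finite subgroups, and the maximal ones are parabolic. We use two facts on normalisers \cite{Deo82,BH}.
\begin{itemize}
\item[(N1)] An element normalising $W_J$ can be multiplied by an element of $W_J$ so that it permutes $J$ by conjugation. A power of the product then centralises $W_J$.
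\item[(N2)] If $J$ has no spherical irreducible component, then the normaliser of $W_J$ is $W_J\times W_{J^\perp}$.
\end{itemize}

Let $V$ be the real vector space with basis $(\alpha_s)_{s\in S}$ and with the Tits form $(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$, where $m_{st}$ is the order of $st$. The \textbf{height} of a vector is the sum of its coordinates. A root $\alpha$ determines a reflection $r_\alpha$, a \textbf{wall} $\WW_\alpha$ in the Cayley graph, and a \textbf{half-space}
$$X_\alpha=\{w\in W\mid w^{-1}\alpha \text{ is positive}\}.$$
We also write $\WW_r$ for the wall of a reflection $r$. The roots and walls \emph{of a subgroup} are those of the reflections it contains. A wall crosses an edge of a coset $wW_J$ if and only if it is a wall of $wW_Jw^{-1}$.

Distinct walls $\WW_\alpha,\WW_\beta$ \textbf{intersect} if $r_\alpha r_\beta$ has finite order, or equivalently if $|(\alpha,\beta)|<1$. Otherwise they are \textbf{parallel}. The half-spaces $X_\alpha,X_\beta$ are nested if and only if $(\alpha,\beta)\geq 1$. A \textbf{chain} is a sequence of walls bounding a strictly increasing sequence of half-spaces. A wall \textbf{separates} two walls if it is parallel to both and they lie on its opposite sides. Only finitely many walls separate two given ones. If the latter are walls of a parabolic subgroup, then so are the former.

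As there are finitely many conjugacy classes of finite subgroups, we can fix $\eps\in(0,1]$ such that any two roots satisfy $(\alpha,\beta)=0$ or $|(\alpha,\beta)|\geq\eps$.

If $S$ is irreducible and not spherical, then the least eigenvalue $\lambda$ of the matrix $((\alpha_s,\alpha_t))$ has an eigenvector with positive entries. We have $\lambda=0$ if $S$ is affine and $\lambda<0$ otherwise.

All actions on trees are without inversions \cite{Serre}. A finite group acting on a tree fixes a vertex, and finitely many pairwise intersecting subtrees have a common vertex. We write $\ad(g)$ for the conjugation by $g$.

\subsection{Reflection subgroups}

By a \textbf{reflection subgroup} we mean a subgroup generated by finitely many reflections.

\begin{thm}[Deodhar \cite{Deo89}, Dyer \cite{Dyer}]\label{thm:Dyer}
Let $H$ be generated by a finite set $R$ of reflections. There is a unique set $\Pi_H$ of positive roots whose reflections generate $H$, and such that the product $(\beta,\gamma)$ of any two distinct elements is at most $-1$ or equals $-\cos(\pi/m)$ for an integer $m\geq2$. These reflections form a Coxeter generating set $S_H$ of $H$, with $|S_H|\leq|R|$. Every reflection in $H$ is conjugate in $H$ to an element of $R$, and to an element of $S_H$. The positive roots of $H$ are non-negative combinations of $\Pi_H$.
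\end{thm}

We call $\Pi_H$ and $S_H$ \textbf{canonical}. We recall from the same references that the sets $X_\alpha\cap H$, for $\alpha$ a root of $H$, are the half-spaces of $(H,S_H)$. Moreover, each vertex of the Cayley graph lies on the same side of all walls of $H$ as exactly one element of $H$. Consequently, separation among walls of $H$, and canonical generating sets of reflection subgroups of $H$, are the same in $(H,S_H)$ as in $(W,S)$. Also, the canonical generating set of $wHw^{-1}$ is conjugate to $S_H$ by an element of $wH$.

The next two lemmas are well known.

\begin{lemma}\label{lem:intersection}
If $H$ is a reflection subgroup and $Q$ is a parabolic subgroup of $W$, then $H\cap Q$ is a parabolic subgroup of $(H,S_H)$.
\end{lemma}

\begin{proof}
The group $Q$ is the stabiliser of a linear form $f$ in the Tits cone. After translating $f$ by an element of $H$ we may assume $f\geq0$ on $\Pi_H$. Let $1\neq h\in H\cap Q$. Choose $\gamma\in\Pi_H$ such that $r_\gamma h$ is shorter than $h$ with respect to $S_H$. Then $h^{-1}\gamma$ is a negative root of $H$, so $f(\gamma)=f(h^{-1}\gamma)\leq0$. Hence $f(\gamma)=0$ and $r_\gamma\in Q$. By induction, $H\cap Q$ is generated by $S_H\cap Q$.
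\end{proof}

\begin{lemma}\label{lem:coefficients}
Each positive root $\beta$ of a reflection subgroup $H$ can be written as $\sum_{\gamma\in\Pi_H}x_\gamma\gamma$, where each $x_\gamma$ is zero or at least $\eps$, and $r_\beta\in\la r_\gamma\mid x_\gamma\neq0\ra$. Only finitely many positive roots of $W$ have height below a given bound.
\end{lemma}

\begin{proof}
Suppose $\beta\notin\Pi_H$. Since $(\beta,\beta)>0$, some $\gamma\in\Pi_H$ satisfies $(\beta,\gamma)\geq\eps$. Then $r_\gamma\beta=\beta-2(\beta,\gamma)\gamma$ is a positive root of $H$, and the height has dropped by a definite amount. Thus we reach $\Pi_H$ in a number of such steps bounded in terms of the height of $\beta$. Both assertions follow.
\end{proof}

\subsection{Position of a reflection subgroup}

The following device comes from the theory of the imaginary cone (see \cite{DyerCone}).

\begin{lemma}\label{lem:position}
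Let $\Pi_H=\{\beta_1,\dots,\beta_m\}$, and let $c_1,\dots,c_m>0$ satisfy $(\sum_j c_j\beta_j,\beta_i)\leq0$ for all $i$. Then there is $w\in W$ such that all $w\beta_i$ are positive and $\xi=\sum_i c_i\,w\beta_i$ satisfies $(\xi,\alpha_s)\leq0$ for all $s\in S$.
\end{lemma}

\begin{proof}
Among the $w$ for which all $w\beta_i$ are positive, choose one minimising the height of $\xi$. This is possible by Lemma~\ref{lem:coefficients}. If $\alpha_s$ is one of the $w\beta_i$, then $(\xi,\alpha_s)\leq0$ by hypothesis. Otherwise all $sw\beta_i$ are positive, and minimality applied to $s\xi=\xi-2(\xi,\alpha_s)\alpha_s$ gives the same inequality.
\end{proof}

We record two consequences, both essentially contained in \cite{Cap,Kra}. The first relies on the Strong Parallel Wall Theorem (\cite{Cap}, see \cite[Theorem~2.3]{CP}). It states that for each $k$, any vertex sufficiently far from a wall is separated from it by more than $k$ walls parallel to it.

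\begin{cor}\label{cor:pairs}
For each $k$, the product $(\alpha,\beta)$ takes finitely many values on the pairs of positive roots which satisfy $(\alpha,\beta)\leq-1$ and whose walls are separated by at most $k$ walls.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:position} we may assume $(\alpha+\beta,\gamma)\leq0$ for all positive roots $\gamma$. Let $\gamma$ be a positive root whose wall is parallel to $\WW_\alpha$ and separates it from the identity vertex. Then $X_\gamma\subsetneq X_\alpha$, so $(\alpha,\gamma)\geq1$ and hence $(\beta,\gamma)\leq-1$. Thus $X_{-\gamma}$ and $X_\beta$ are nested. As only the latter contains the identity, we get $X_{-\gamma}\subsetneq X_\beta$. So $\WW_\gamma$ separates $\WW_\alpha$ from $\WW_\beta$, and there are at most $k$ such $\gamma$. This bounds the distance from the identity to $\WW_\alpha$, and symmetrically to $\WW_\beta$.
\end{proof}

\begin{cor}\label{cor:affineclosure}
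Let $H$ be generated by a finite set of reflections which cannot be partitioned into two non-empty commuting subsets. If $H$ is virtually free abelian of rank at least $2$, then $H$ lies in an irreducible affine parabolic subgroup of rank at least $3$.
\end{cor}

\begin{proof}
Each reflection of a Coxeter group lies in one irreducible factor, so $(H,S_H)$ is irreducible. It is therefore affine of rank at least $3$. All its labels are finite, so there are $c_i>0$ with $\sum c_i\beta_i$ orthogonal to $\Pi_H=\{\beta_i\}$. Take $w,\xi$ from Lemma~\ref{lem:position}, and let $J\subset S$ be the support of $\xi$. From $(\xi,\xi)=0$ we get $(\xi,\alpha_s)=0$ for all $s\in J$. The set $J$ is the smallest one with $wHw^{-1}\subset W_J$, so it is irreducible. Its Gram matrix has a positive null vector, so it is affine.
\end{proof}

\subsection{Walls crossing a chain}

Let $P$ be a parabolic subgroup. A reflection is \textbf{external} to $P$ if it neither belongs to $P$ nor centralises $P$.

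\begin{lemma}\label{lem:crossing}
Let $q$ be external to $P$. There is a proper parabolic subgroup $Q$ of $P$ with the following property. In any chain of walls of $P$, all of which intersect $\WW_q$, at most $2/\eps$ members fail to be walls of $Q$.
\end{lemma}

\begin{proof}
Assume $P=W_T$, and let $\beta$ be the positive root of $q$. Its $P$-orbit consists of positive roots. Conjugating $q$ by an element of $P$, we may assume that $\beta$ has minimal height in this orbit. Then the form $f=-(\beta,\cdot)$ is non-negative on the positive roots of $P$. Let $Q$ be generated by those $t\in T$ with $f(\alpha_t)=0$. It is a proper subgroup of $P$, and its roots are the roots of $P$ on which $f$ vanishes.

The chain splits into two parts, each of which can be ordered so that every wall separates the identity vertex from the next one. Let $\gamma,\gamma'$ be the positive roots of two consecutive walls in one part. Let $\gamma_1,\gamma_2$ be the canonical roots of the infinite dihedral group $\la r_\gamma,r_{\gamma'}\ra$, and write $(\gamma_1,\gamma_2)=-\cosh\theta$. Put $p_i=\sinh i\theta/\sinh\theta$, or $p_i=i$ if $\theta=0$. After possibly exchanging $\gamma_1$ and $\gamma_2$, we have
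$$\gamma=p_{i+1}\gamma_1+p_i\gamma_2,\qquad \gamma'=p_{j+1}\gamma_1+p_j\gamma_2$$
for some $0\leq i<j$. Since $p_{i+1}-p_i\geq1$ for all $i\geq0$, it follows that $f(\gamma')\geq f(\gamma)+f(\gamma_1)+f(\gamma_2)$. Thus $f$ does not decrease along either part, and $f(\gamma')\geq f(\gamma)+\eps$ whenever $f(\gamma')\neq0$. But $f<1$ on the roots of walls intersecting $\WW_q$. So each part has at most $1/\eps$ members on which $f$ is non-zero.
\end{proof}

\section{Rigidity of bipolar Coxeter groups}\label{sec:bipolar}

In this section we take Theorem~\ref{thm:main} for granted. By \cite[Theorem~1.2]{CP}, a bipolar Coxeter group has a Coxeter generating set $S$ without spherical irreducible components, and satisfying the following.
\begin{itemize}
\item[$(*)$] If $T\subset S$ is irreducible and $I\subset T$ is non-empty and spherical, then $I\cup T^\perp$ does not separate $S$.
\end{itemize}

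\begin{lemma}\label{lem:bipolar}
If $S$ satisfies $(*)$ and has no affine irreducible component, then it satisfies conditions (a) and (b) of Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
Suppose that $T$ is expandable. As $T$ is not an irreducible component, $S\setminus(T\cup T^\perp)$ has a connected component $D$. Choose $t\in T$ adjacent to no element of $D$, and put $I=T\setminus\{t\}$. Then $I\cup T^\perp$ separates $t$ from $D$, contrary to $(*)$.

Suppose now that $S=A\cup B$ is loose, and put $C=A\cap B$. Let $J$ be the union of the non-spherical irreducible components of $C$. The normaliser of $W_C$ normalises $W_J$. By (N2), the set $J^\perp$ therefore contains some $u\in A\setminus C$ and some $v\in B\setminus C$. Being non-adjacent, they lie in the same irreducible component $T$ of $J^\perp$. The set $I=C\cap T$ is spherical and $C\subset I\cup T^\perp$. Thus $I\cup T^\perp$ separates $u$ from $v$, and $(*)$ forces $I=\emptyset$. In particular $C\subset\{u,v\}^\perp$.

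Since $\{u,v\}$ is not an irreducible component of $S$, there is a generator $s$ outside $\{u,v\}\cup\{u,v\}^\perp$. By symmetry assume $s\in A\setminus C$. Then $\{u\}\cup\{u,v\}^\perp$ separates $s$ from $v$, again contrary to $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bipolar}]
(i) By Lemma~\ref{lem:bipolar} and Theorem~\ref{thm:main}, a subgroup isomorphic to $W$ equals $W$. Its Coxeter generating sets are conjugate by \cite[Theorem~1.4]{CP}.

(ii) The Cayley graph of $W$ is the product of those of the two factors, so $W_0$ is bipolar as well. Its irreducible factors are neither finite nor affine, so it has no non-trivial amenable normal subgroup \cite{Cor}. Let $\vp$ be an injective endomorphism of $W$ and let $\pi\colon W\to W_0$ be the projection. The kernel of $\pi\vp|_{W_0}$ embeds in $W_{\aff}$, and so is trivial. By (i), the map $\pi\vp|_{W_0}$ is an inner-by-graph automorphism.

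It follows that $\pi\vp(W_{\aff})$ is central in $W_0$, hence trivial. Thus $\vp$ maps the crystallographic group $W_{\aff}$ into itself, necessarily with finite index. By Bieberbach's theorem this restriction is induced by an affine transformation. Finally, the projection of $\vp(W_0)$ to $W_{\aff}$ centralises $\vp(W_{\aff})$, so it consists of translations. As it is generated by torsion elements, it is trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:decide}]
Condition (b) can be read off the diagram. For $C\subset A\subset S$, Brink and Howlett \cite{BH} compute from the diagram a finite generating set of the normaliser of $W_C$ in $W_A$. Membership in $W_C$ is decidable by reducing words. Hence (a) is decidable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:racg}]
In the right-angled case (b) is vacuous, and the normaliser of $W_C$ in $W_A$ is $W_C\times W_{A\cap C^\perp}$. So a loose decomposition provides non-adjacent $u,v\in C^\perp$ separated by $C$, and hence by $\{u,v\}^\perp$. Conversely, suppose that $C=\{u,v\}^\perp$ separates $u$ from $v$. If $D$ is the connected component of $u$ in $S\setminus C$, then the decomposition with $A=C\cup D$ and $B=S\setminus D$ is loose.
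\end{proof}

\section{Geometric endomorphisms}\label{sec:geometric}

\begin{defin}
An injective endomorphism of $W$ is \textbf{geometric} if, after composition with an inner automorphism, it maps $S$ onto the canonical generating set of a reflection subgroup.
\end{defin}

By the remarks following Theorem~\ref{thm:Dyer}, compositions of geometric endomorphisms are geometric. A geometric endomorphism $\vp$ induces a bijection from the walls of $W$ to the walls of $\vp(W)$, preserving separation in both directions. By Lemma~\ref{lem:intersection}, the preimage under $\vp$ of a parabolic subgroup is parabolic. Therefore
\begin{equation}\label{eq:Pc}
\Pc\big(\vp(\Pc(Z))\big)=\Pc\big(\vp(Z)\big)\qquad\text{for all }Z\subset W.
\end{equation}

This section is devoted to the following result.

\begin{thm}\label{thm:geometric}
Let $\psi$ be a geometric endomorphism of $W$ which is not surjective. There are $g\in W$ and $n\geq1$ such that $\vp=\ad(g)\psi^n$ satisfies one of the following.
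\begin{enumerate}[(i)]
\item The group $W$ acts on a tree so that some $z\in\vp(W)$ is hyperbolic and centralises the stabiliser of an edge of its axis.
\item There is an expandable subset $T\subset S$ with $\vp(W_T)\subset W_T$.
\end{enumerate}
\end{thm}

\subsection{A minimal parabolic subgroup}

The endomorphisms $\ad(g)\psi^n$ with $n\geq1$ form a semigroup $\mathcal E$. Choose $\vp\in\mathcal E$ and a parabolic subgroup $P$ with $\vp(P)\subsetneq P$, such that the rank of $P$ is as small as possible. Such pairs exist, since $\psi(W)\subsetneq W$. After conjugating we have $P=W_T$ with $T\subset S$. Minimality gives the following property.
\begin{itemize}
\item[(M)] If $Q$ is a proper parabolic subgroup of $P$ and $\vp^n(Q)\subset pQp^{-1}$, where $n\geq1$ and $p\in P$, then $\vp^n(Q)=pQp^{-1}$.
\end{itemize}
We remain free to replace $\vp$ by a power, or by $\ad(p)\vp$ with $p\in P$.

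For a parabolic subgroup $Q\subset P$ put $F(Q)=\Pc(\vp(Q))$. By \eqref{eq:Pc} we have $F^n(Q)=\Pc(\vp^n(Q))$. If $F(P)$ were proper in $P$, then $\vp(F(P))\subsetneq\vp(P)\subset F(P)$ would contradict (M). Hence
\begin{equation}\label{eq:full}
\Pc(\vp^n(P))=P\qquad\text{for all }n\geq0.
\end{equation}

The group $P$ is infinite. It is also irreducible. Indeed, $\vp$ preserves reflections, so it maps each irreducible factor of $P$ into a single one. By \eqref{eq:full} it permutes the factors in this way. A power of $\vp$ then maps each factor into itself, and some factor properly. By (M) this factor is $P$.

The map $F$ induces a self-map of the finite set of $P$-conjugacy classes of parabolic subgroups of $P$. Passing to a power of $\vp$, we assume that this self-map is idempotent.

Finally, we can assume that $\vp(T)$ is canonical. To see this, choose $h\in W$ such that $h\vp(S)h^{-1}$ is canonical, and let $\gamma_t$ be the positive root of $h\vp(t)h^{-1}$ for $t\in T$. Write $h=h_0p$, with $p\in P$ and $h_0$ shortest in $hP$. Then $h_0^{-1}\gamma_t$ is a root of $P$. It is positive, because $h_0$ preserves the signs of the roots of $P$. So $p\vp(T)p^{-1}$ is canonical, and we replace $\vp$ by $\ad(p)\vp$.

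Put $P_n=\vp^n(P)$, and let $\beta_t^n$ be the positive root of $\vp^n(t)$. Then $\Pi_{P_n}=\{\beta^n_t\mid t\in T\}$ for all $n$.

\begin{lemma}\label{lem:growth}
For each $M$, there are only finitely many $n$ such that for some $w\in P$ all the roots $w\beta_t^n$ are positive and of height at most $M$.
\end{lemma}

\begin{proof}
Given such $n$ and $w$, put $H_j=wP_jw^{-1}$ for $0\leq j\leq n$. The roots $w\beta^n_t$ form $\Pi_{H_n}$. By \eqref{eq:full}, the group $H_n$ lies in no proper parabolic subgroup of $(H_j,S_{H_j})$. So by Lemma~\ref{lem:coefficients}, each root of $\Pi_{H_j}$ appears with coefficient at least $\eps$ in an expression for some $w\beta_t^n$. Its height is thus at most $M/\eps$. Hence the $n+1$ distinct groups $H_j$ belong to a finite list depending only on $M$.
\end{proof}

\subsection{Levels}

The \textbf{level} of a reflection $r\in P$, or of its wall, is $\sup\{j\mid r\in P_j\}$. It may be infinite. Put $b=2|T|$.

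\begin{lemma}\label{lem:levels}
The reflections of a proper parabolic subgroup $Q$ of $P$ have at most $b$ distinct finite levels.
\end{lemma}

\begin{proof}
Put $Q_j=\Pc(Q\cap P_j)$, so that $Q=Q_0\supset Q_1\supset\cdots$. We first show
$$Q\cap P_j\subset Q_j\subset P_{j-1}\qquad\text{for }j\geq1.$$
Only the second inclusion for $j\geq2$ needs proof. The group $R=P\cap\vp^{-j}(Q)$ is parabolic and $Q_j=F^j(R)$. By idempotence, $R'=F(R)$ is conjugate in $P$ to $Q_j$, so it is proper in $P$. We have $\vp^{j-1}(R')\subset F^{j-1}(R')=Q_j$. By (M) equality holds, whence $Q_j\subset P_{j-1}$.

Thus a reflection of $Q$ of finite level $j$ lies in $Q_j$ but not in $Q_{j+2}$. So one of the inclusions $Q_j\supset Q_{j+1}\supset Q_{j+2}$ is strict. The sequence $(Q_j)$ has at most $|T|$ strict inclusions, and the lemma follows.
\end{proof}

For $u,v\in T$, let $\delta_n(u,v)$ be the number of walls separating $\WW_{\vp^n(u)}$ from $\WW_{\vp^n(v)}$. All of them are walls of $P$.

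\begin{lemma}\label{lem:unbounded}
Unless $T$ is affine with $|T|\geq3$, there are $u,v\in T$ for which $\delta_n(u,v)$ is unbounded.
\end{lemma}

\begin{proof}
If $T=\{u,v\}$, then $P$ is infinite dihedral and $\delta_n(u,v)=[P:P_n]-1$. So assume that $T$ is not affine, and suppose that all $\delta_n(u,v)$ are bounded. Let $\Gamma_n$ be the Gram matrix of $(\beta^n_t)_{t\in T}$. By Corollary~\ref{cor:pairs} its entries are bounded independently of $n$. We also have $\Gamma_n\leq\Gamma_0$ entrywise. Choose a positive vector $c=(c_t)$ with $\Gamma_0c=\lambda c$, where $\lambda<0$. Then $\Gamma_nc\leq0$.

Lemma~\ref{lem:position}, applied in $P$, gives $w\in P$ such that all $w\beta^n_t$ are positive and
$$\xi=\sum_{t\in T}c_t\,w\beta^n_t=\sum_{s\in T}x_s\alpha_s$$
satisfies $y_s:=-(\xi,\alpha_s)\geq0$ for all $s\in T$. By \eqref{eq:full}, each $s\in T$ is in the support of some $w\beta_t^n$. Hence $x_s\geq\eps\min_t c_t$ by Lemma~\ref{lem:coefficients}. The quantity
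$$\sum_s x_sy_s=-(\xi,\xi)=-c^{\top}\Gamma_nc$$
is bounded, so the $y_s$ are bounded independently of $n$. Now
$$\lambda\sum_s c_sx_s=\Big(\sum_s c_s\alpha_s,\ \xi\Big)=-\sum_s c_sy_s$$
shows that the $x_s$ are bounded too. This bounds the heights of the $w\beta^n_t$, contradicting Lemma~\ref{lem:growth}.
\end{proof}

\subsection{Constructing a splitting}

\begin{prop}\label{prop:tree}
If $\delta_n(u,v)$ is unbounded for some $u,v\in T$, then assertion (i) of Theorem~\ref{thm:geometric} holds.
\end{prop}

\begin{proof}
We begin by fixing constants. Consider a decomposition $S=A\cup B$ with $u\notin B$ and $v\notin A$. Let $\TT$ be its Bass--Serre tree, with base edge $e_0$. The $P$-translates of $e_0$ form a subtree $\TT_P$. Its vertices correspond to the cosets $pW_{A\cap T}$ and $pW_{B\cap T}$ with $p\in P$, and adjacent cosets intersect. Their stabilisers in $P$ are proper parabolic subgroups. Since $P_1$ is finitely generated, it preserves a subtree $Y\subset\TT_P$ with finitely many orbits of oriented edges. Let $m$ bound this number of orbits for all of the finitely many decompositions. Fix an integer
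$$k>\max\{(m+1)b,\ b+2/\eps\}.$$

\smallskip\noindent\textbf{A chain of walls of distinct levels.}
Write $\delta_n=\delta_n(u,v)$. For $j\leq N$, exactly $\delta_{N-j}$ of the walls separating $\WW_{\vp^N(u)}$ from $\WW_{\vp^N(v)}$ have level at least $j$. In particular $(\delta_n)$ is non-decreasing, and a level $j<N$ occurs among these walls if and only if $\delta_{N-j}>\delta_{N-j-1}$. As $(\delta_n)$ is unbounded, the number of levels $j<N$ which occur tends to infinity with $N$. Choose one wall of each such level. Discard the wall of level $0$, and any wall of the form $\WW_{\vp^N(s)}$ with $s\in S$.

Each remaining wall $\WW$ partitions $S$ into three sets $L,C,R$. Here $s\in C$ if $\WW_{\vp^N(s)}$ intersects $\WW$. Otherwise $s\in L$ or $s\in R$, according as $\WW_{\vp^N(s)}$ lies on the side of $\WW_{\vp^N(u)}$ or of $\WW_{\vp^N(v)}$. Fix a finite quotient of $W$ with torsion-free kernel. Distinct reflections with the same image in it have parallel walls. For $N$ large, we can thus find $k$ of the remaining walls which are pairwise parallel and determine the same partition. Since they separate the same two walls, they form a chain $\WW_{r_1},\dots,\WW_{r_k}$. The reflections $r_i$ lie in $P_1$ and have distinct finite levels.

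No element of $L$ is adjacent to an element of $R$, and $u\in L$, $v\in R$. So $A=L\cup C$ and $B=C\cup R$ form a decomposition as above. Let $\TT$ and $Y$ be the corresponding trees.

\smallskip\noindent\textbf{A long segment in the tree.}
Both $r_1$ and $r_k$ fix vertices of $Y$. Hence $Y$ contains a shortest path $\sigma$ from $\Fix(r_1)$ to $\Fix(r_k)$, a priori possibly a single vertex. Let $d$ be its length. The $d+1$ cosets corresponding to the vertices of $\sigma$ span a connected subgraph of the Cayley graph, crossed by $\WW_{r_1}$ and by $\WW_{r_k}$. Therefore every $\WW_{r_i}$ crosses one of these cosets. So all the $r_i$ lie in a union of $d+1$ proper parabolic subgroups of $P$. Lemma~\ref{lem:levels} gives $k\leq(d+1)b$, and thus $d>m$.

Put $I=C\cap T$ and $Q=\vp^N(W_I)$.

\begin{claim}
We have $C\setminus I\subset T^\perp$, and the stabiliser in $W$ of every edge of $\sigma$ is $Q\times W_{C\setminus I}$.
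\end{claim}

For $s\in C$, the reflection $\vp^N(s)$ generates a finite group with $r_1$, and also with $r_k$. Its fixed subtree meets $\Fix(r_1)$ and $\Fix(r_k)$, and so contains $\sigma$. Let $pe_0$ be an edge of $\sigma$, where $p\in P$. Then
$$Q\subset P\cap\vp^N(W_C)\subset P\cap pW_Cp^{-1}=pW_Ip^{-1}.$$
By (M), all these groups are equal.

Let $s\in C\setminus I$. By injectivity $\vp^N(s)\notin Q$, and hence $\vp^N(s)\notin P$. If $\vp^N(s)$ were external to $P$, then Lemmas~\ref{lem:crossing} and~\ref{lem:levels} would give $k\leq 2/\eps+b$. So $\vp^N(s)$ centralises $P$, and in particular $\vp^N(P)$. Thus $s\in T^\perp$. The stabiliser of $pe_0$ is now $pW_Ip^{-1}\times W_{C\setminus I}$, which proves the claim.

\smallskip

Orient the edges of $\sigma$ along $\sigma$. Since $d>m$, some $g\in P_1$ maps one of them, say $e$, to another one, preserving the orientation. By the claim, $g$ normalises the parabolic subgroup $Q$. We have $Q\subset P_1$, and $Q$ fixes $\sigma$. By (N1) we may therefore multiply $g$ by an element of $Q$ and assume that a positive power $z$ of $g$ centralises $Q$. Being in $P$, it also centralises $W_{C\setminus I}$. Finally, $g$ moves $e$ to a different, coherently oriented edge. So $g$ and $z$ are hyperbolic, with $e$ on their axis.
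\end{proof}

\subsection{The affine case}

\begin{prop}\label{prop:affine}
If $T$ is affine and $|T|\geq3$, then $T$ is expandable.
\end{prop}

\begin{proof}
Let $V_T$ be the span of the roots of $P$. The form on $V_T$ is positive semi-definite. Its radical is spanned by a $P$-invariant vector $\nu=\sum_{t\in T}c_t\alpha_t$ with all $c_t>0$. The translations of $P$ change roots of $P$ by multiples of $\nu$. Hence there is $a>0$ such that, for each root $\alpha$ of $P$, every interval of length $a$ contains some $x$ for which $\alpha+x\nu$ is a root. Put $\eta=\eps\min_tc_t$.

Let $q$ be external to $P$, with positive root $\beta$. The number $(\beta,\nu)$ is constant on the $P$-orbit of $\beta$. Evaluating it on a root of minimal height in this orbit gives $(\beta,\nu)\leq-\eta$. Define a linear form on $V_T$ by
$$h_q=(\beta,\cdot)/(\beta,\nu).$$
Then $h_q(\nu)=1$. If $\alpha$ is a root of $P$ and $qr_\alpha$ has finite order, then $|h_q(\alpha)|<1/\eta$.

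\begin{claim}
If $q,q'$ are external and $qq'$ has finite order, then every root $\alpha$ of $P$ satisfies $|h_q(\alpha)-h_{q'}(\alpha)|\leq a+2/\eta$.
\end{claim}

Suppose not. After possibly exchanging $q,q'$ and adding a multiple of $\nu$ to $\alpha$, we have $h_q(\alpha)\leq-1/\eta$ and $h_{q'}(\alpha)\geq1/\eta$. Let $\beta,\beta'$ be the positive roots of $q,q'$. Then $(\beta,\alpha)\geq1$ and $(\beta',-\alpha)\geq1$. The half-spaces $X_\beta$ and $X_{\beta'}$ contain $P$, while $X_\alpha$ and $X_{-\alpha}$ do not. So $X_\alpha\subsetneq X_\beta$ and $X_{-\alpha}\subsetneq X_{\beta'}$. This gives $X_{-\beta}\subsetneq X_{\beta'}$, so that $\WW_q$ and $\WW_{q'}$ are parallel. This contradiction proves the claim.

\smallskip

Let $s\in S\setminus(T\cup T^\perp)$. Then $\vp^n(s)$ does not centralise $P$. Nor does it lie in $P$, since otherwise $W_{T\cup\{s\}}$ would be virtually abelian, while $T\cup\{s\}$ is irreducible and neither spherical nor affine. So $\vp^n(s)$ is external.

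Suppose that $D$ is a connected component of $S\setminus(T\cup T^\perp)$ such that every $t\in T$ is adjacent to some element of $D$. Fix $s\in D$. Applying the claim along paths in $D$, we obtain
$$|h_{\vp^n(s)}(\beta^n_t)|\leq 1/\eta+|D|(a+2/\eta)\qquad\text{for all }t\in T\text{ and }n\geq0.$$
All labels in $T$ are finite, so $(\beta_t^n)$ has the same Gram matrix as $(\alpha_t)$. Thus $\sum_tc_t\beta^n_t$ is isotropic, and equals $k_n\nu$ for some $k_n>0$. Evaluating $h_{\vp^n(s)}$ on this vector shows that the $k_n$ are bounded. Then so are the heights of the $\beta^n_t$, contradicting Lemma~\ref{lem:growth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geometric}]
If $T$ is affine and $|T|\geq3$, then (ii) holds by Proposition~\ref{prop:affine}. Otherwise (i) holds by Lemma~\ref{lem:unbounded} and Proposition~\ref{prop:tree}.
\end{proof}

\section{Characterisation of co-Hopfian Coxeter groups}\label{sec:char}

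\subsection{Constructing endomorphisms}

Let $T\subset S$ be expandable. For a connected component $D$ of $S\setminus(T\cup T^\perp)$, let $I_D\subsetneq T$ be the set of elements of $T$ adjacent to some element of $D$. Comparing presentations shows that $W$ is the fundamental group of the following star of groups, which we call the \textbf{star} of $T$. The central group is $W_T\times W_{T^\perp}$. For each $D$ there is a leaf group $W_{D\cup I_D\cup T^\perp}$, attached along $W_{I_D}\times W_{T^\perp}$.

The first construction below is the classical twist by a centraliser.

\begin{prop}\label{prop:construct}
If $S$ has a loose decomposition or an expandable subset, then $W$ is not co-Hopfian.
\end{prop}

\begin{proof}
Let $S=A\cup B$ be loose and put $C=A\cap B$. By (N1) there are $x\in W_A\setminus W_C$ and $y\in W_B\setminus W_C$ permuting $C$ by conjugation. Choose $k\geq1$ such that $z=(yx)^k$ centralises $W_C$. Let $\theta$ be the endomorphism equal to the identity on $W_A$ and to $\ad(z)$ on $W_B$. In the amalgam $W_A*_{W_C}W_B$, it replaces each letter of $W_B\setminus W_C$ by a reduced word of length $4k+1$ which begins and ends in $W_B\setminus W_C$. So $\theta$ is injective, and its image does not contain $y$.

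Now let $T$ be expandable. View $W_T$ as a Euclidean reflection group, with the origin at a special vertex of the fundamental alcove. Then $W_T=\Lambda\rtimes W'$, where $\Lambda$ is the translation lattice and $W'$ is linear. Each $W_{I_D}$ fixes a vertex $x_D$ of the alcove. These vertices lie in $\Lambda\otimes\mathbf Q$, so there is an integer $m>1$ with $(m-1)x_D\in\Lambda$ for all $D$. Let $\tau_D\in W_T$ be the translation by $(m-1)x_D$.

The map $\theta(l,w)=(ml,w)$ is an injective, non-surjective endomorphism of $W_T$. If $(l,w)$ fixes $x_D$, then $l=x_D-wx_D$. It follows that $\theta$ agrees with $\ad(\tau_D)$ on $W_{I_D}$. In the star of $T$, conjugate the leaf group and the edge group of each $D$ by $\tau_D$. The result is another decomposition of $W$ as a star of groups, all of whose edge groups lie in $\theta(W_T)\times W_{T^\perp}$. Replace the central group by this proper subgroup. The star of groups so obtained is isomorphic to the original one. By the normal form theorem, its fundamental group is a proper subgroup of $W$.
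\end{proof}

\subsection{Reduction to geometric endomorphisms}

An arbitrary injective endomorphism need not send reflections to reflections. We get round this by changing the group.

\begin{prop}\label{prop:reduction}
Suppose that $W$ is not co-Hopfian. Then there are a Coxeter system $(K,S_K)$ of finite rank, a non-surjective geometric endomorphism $\psi$ of $K$, and a Coxeter system $(G,S_G)$ isomorphic to $(W,S)$, such that
$$\psi(K)\subset G\subset K$$
and $\psi$ maps the reflections of $(K,S_K)$ to reflections of $(G,S_G)$.
\end{prop}

\begin{proof}
Let $\theta$ be an injective, non-surjective endomorphism of $W$. Given $s\in S$, choose maximal finite subgroups $E_0,E_1,\dots$ with $s\in E_0$ and $\theta(E_n)\subset E_{n+1}$. Their orders are bounded, so $\theta(E_n)=E_{n+1}$ for large $n$. A finite group has only finitely many homomorphisms to $W$ up to conjugation. Hence there is $k\geq1$ such that, for all large $n$, the map $\theta^k$ agrees on $E_n$ with an inner automorphism of $W$. The same then holds for the powers of $\theta^k$. Replacing $\theta$ by a power, we can thus assume the following. For each $s\in S$, the element $\theta(s)$ lies in a finite parabolic subgroup $E(s)$ on which $\theta$ agrees with an inner automorphism.

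Let $K_0$ be the reflection subgroup generated by all the $E(s)$. By Theorem~\ref{thm:Dyer}, each reflection in $K_0$ is conjugate to a reflection in some $E(s)$, so $\theta$ maps it to a reflection. Moreover $\theta(K_0)\subset\theta(W)\subset K_0$. Consequently the groups $K_n=\theta^n(K_0)$ form a decreasing sequence of reflection subgroups of $W$, generated by boundedly many reflections. The sequence is strictly decreasing, since $K_1=K_0$ would give $\theta(K_0)=\theta(W)=K_0$, and so $K_0=W=\theta(W)$.

The canonical generating sets of the $K_n$ have bounded size. Their finite labels are bounded by the orders of the finite subgroups of $W$. So there are $i<j$ such that $K_i$ and $K_j$ have isomorphic canonical Coxeter systems. Put $K=K_i$, with its canonical generating set, and let $\psi\colon K\to K_j$ be such an isomorphism. It is a non-surjective geometric endomorphism of $K$.

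Put $G=\theta^j(W)$ and $S_G=\theta^j(S)$. Then $K_j\subset G\subset K_{j-1}\subset K$. The group $K_j$ is generated by the $\theta^j$-images of reflections in $K_0$, and these are reflections of both $(W,S)$ and $(G,S_G)$. By Theorem~\ref{thm:Dyer}, every reflection of $W$ in $K_j$ is conjugate in $K_j$ to one of them, and so is a reflection of $(G,S_G)$.
\end{proof}

\subsection{Returning to the diagram}

It remains to carry the conclusions of Theorem~\ref{thm:geometric} from $K$ to $G$. The first lemma uses the visual decompositions of Mihalik and Tschantz \cite{MT}, whose construction we recall in the proof.

\begin{lemma}\label{lem:loose}
Suppose that $W$ acts on a tree $\TT$, and that a hyperbolic element $z$ centralises the stabiliser of an edge $e$ of its axis. Then $S$ has a loose decomposition.
\end{lemma}

\begin{proof}
Choose a finite subtree $Y\subset\TT$ meeting $\Fix(s)$ for each $s\in S$. If $s,t$ are adjacent, then $Y$ also meets $\Fix(s)\cap\Fix(t)$. For a vertex or edge $y$ of $Y$, let $S_y$ be the set of generators fixing $y$. Comparing presentations shows that $W$ is the fundamental group of the tree of groups $(W_{S_y})$ over $Y$. Let $\TT'$ be its Bass--Serre tree. The inclusion of $Y$ extends to an equivariant map $\TT'\to\TT$ sending edges to edges.

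The element $z$ is hyperbolic in $\TT'$. The image of its axis is a $z$-invariant subtree of $\TT$, and so contains $e$. Let $e'$ be an edge of the axis in $\TT'$ mapping to $e$. Its stabiliser fixes $e$, and hence is centralised by $z$. After conjugating $z$, we may assume $e'\subset Y$. The two sides of $e'$ in $Y$ determine a decomposition $S=A\cup B$ with $C=A\cap B=S_{e'}$. Its Bass--Serre tree is obtained from $\TT'$ by collapsing the other orbits of edges. In this tree $z$ is still hyperbolic, with $e'$ on its axis.

The group $W_C$ fixes all the edges $z^ne'$, and therefore the whole axis. The neighbours of $e'$ on the axis are $xe'$ and $ye'$, with $x\in W_A\setminus W_C$ and $y\in W_B\setminus W_C$. Thus $W_C$ lies in $xW_Cx^{-1}$ and in $yW_Cy^{-1}$. These parabolic subgroups have equal ranks, so $x$ and $y$ normalise $W_C$.
\end{proof}

\begin{lemma}\label{lem:expandable}
Let $(K,S_K)$ and $(G,S_G)$ be Coxeter systems of finite rank with $G\subset K$. Let $T\subset S_K$ be expandable and put $P=\la T\ra$. Suppose that an injective homomorphism $\vp\colon P\to P\cap G$ maps $T$ to reflections of $(G,S_G)$. Then $S_G$ has an expandable subset.
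\end{lemma}

\begin{proof}
The group $H=\vp(P)$ has finite index in $P$. By Corollary~\ref{cor:affineclosure}, it lies in an irreducible affine parabolic subgroup $P'$ of $G$ of rank at least $3$. Conjugating $S_G$, we may assume $P'=\la T'\ra$ with $T'\subset S_G$. We show that $T'$ is expandable.

Let $K$ act on the Bass--Serre tree of the star of $T$, and let $o$ be the vertex with stabiliser $P\times\la T^\perp\ra$. The stabiliser of each edge at $o$ meets $P$ in a finite group. So $o$ is the only vertex fixed by $H$. The elements of $T'$ are pairwise adjacent, so $P'$ fixes a vertex. Thus $P'$ fixes $o$, and fixes no edge at $o$.

If $g\in G$ fixes $o$, then it normalises $P$, so $H\cap gHg^{-1}$ is infinite. Proper parabolic subgroups of $P'$ are finite, whence $gP'g^{-1}=P'$. By (N2), no element of $S_G\setminus(T'\cup T'^\perp)$ fixes $o$.

Let $D$ be a connected component of this set. Adjacent generators have intersecting fixed subtrees. So the fixed subtrees of all elements of $D$ lie beyond a single edge $e$ at $o$. If $t\in T'$ is adjacent to an element of $D$, then $t$ fixes both $o$ and a vertex beyond $e$, and therefore fixes $e$. Since $P'$ does not fix $e$, some element of $T'$ is adjacent to no element of $D$.
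\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (a) or (b) fails, then $W$ is not co-Hopfian by Proposition~\ref{prop:construct}.

Conversely, suppose that $W$ is not co-Hopfian. Take $K,\psi,G$ from Proposition~\ref{prop:reduction}, and let $\vp=\ad(g)\psi^n$ be given by Theorem~\ref{thm:geometric} applied to $(K,S_K)$. Replace $(G,S_G)$ by its conjugate under $g$. Then $\vp(K)\subset G\subset K$, and $\vp$ maps $S_K$ to reflections of $(G,S_G)$.

In case (i) of Theorem~\ref{thm:geometric} we have $z\in G$. Restricting the action to $G$ and applying Lemma~\ref{lem:loose}, we obtain a loose decomposition of $S_G$. In case (ii), Lemma~\ref{lem:expandable} provides an expandable subset of $S_G$. Since $(G,S_G)$ is isomorphic to $(W,S)$, one of (a) and (b) fails for $S$.
\end{proof}

We close by showing that neither condition of Theorem~\ref{thm:main} can be omitted, and that co-Hopfian Coxeter groups need not be bipolar.

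\begin{example}
Let $S=\{u,s,v\}$ with $m_{uv}=\infty$, and with $m_{us}$ and $m_{sv}$ finite. Condition (b) is vacuous. The only decomposition which could be loose is $\{u,s\}\cup\{s,v\}$, and it is loose exactly when $m_{us}$ and $m_{sv}$ are both even. So $W$ is co-Hopfian if and only if one of these labels is odd. In that case $\{s\}^\perp$ contains neither $u$ nor $v$, unless a label equals $2$. If both labels exceed $2$, then $(*)$ fails for $I=T=\{s\}$, so $W$ is not bipolar.

Now let $S=T\cup\{s\}$, where $T=\{t_1,t_2,t_3\}$ is of type $\tilde A_2$, and $s$ commutes with $t_1,t_2$ and is not adjacent to $t_3$. The only decomposition which could be loose is $T\cup\{t_1,t_2,s\}$. It is not, because $\la t_1,t_2\ra$ is the full stabiliser in $W_T$ of its unique fixed point in the plane, and so is self-normalising in $W_T$. However, $T$ is expandable. Hence $W$ satisfies (a) and has no affine factor, but it is not co-Hopfian.
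\end{example}

\begin{thebibliography}{FHM06}

\bibitem[BH99]{BH} B.~Brink and R.~B. Howlett, \emph{Normalizers of parabolic subgroups in Coxeter groups}, Invent. Math. \textbf{136} (1999), 323--351.

\bibitem[Cap06]{Cap} P.-E. Caprace, \emph{Conjugacy of $2$-spherical subgroups of Coxeter groups and parallel walls}, Algebr. Geom. Topol. \textbf{6} (2006), 1987--2029.

\bibitem[CM07]{CM} P.-E. Caprace and B.~M\"uhlherr, \emph{Reflection rigidity of $2$-spherical Coxeter groups}, Proc. Lond. Math. Soc. \textbf{94} (2007), 520--542.

\bibitem[CP10]{TwistRigid} P.-E. Caprace and P.~Przytycki, \emph{Twist-rigid Coxeter groups}, Geom. Topol. \textbf{14} (2010), 2243--2275.

\bibitem[CP11]{CP} P.-E. Caprace and P.~Przytycki, \emph{Bipolar Coxeter groups}, J. Algebra \textbf{338} (2011), 35--55. Numbering as in the 2010 preprint arXiv:1002.3991.

\bibitem[CD00]{CD} R.~Charney and M.~Davis, \emph{When is a Coxeter system determined by its Coxeter group?}, J. London Math. Soc. \textbf{61} (2000), 441--461.

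\bibitem[Cor09]{Cor} Y.~de Cornulier, \emph{Semisimple Zariski closure of Coxeter groups}, J. Group Theory \textbf{12} (2009), 79--94.

\bibitem[Dav08]{Davis} M.~W. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem[DP03]{DP} T.~Delzant and L.~Potyagailo, \emph{Endomorphisms of Kleinian groups}, Geom. Funct. Anal. \textbf{13} (2003), 396--436.

\bibitem[Deo82]{Deo82} V.~V. Deodhar, \emph{On the root system of a Coxeter group}, Comm. Algebra \textbf{10} (1982), 611--630.

\bibitem[Deo89]{Deo89} V.~V. Deodhar, \emph{A note on subgroups generated by reflections in Coxeter groups}, Arch. Math. \textbf{53} (1989), 543--546.

\bibitem[Dye90]{Dyer} M.~Dyer, \emph{Reflection subgroups of Coxeter systems}, J. Algebra \textbf{135} (1990), 57--73.

\bibitem[Dye19]{DyerCone} M.~Dyer, \emph{Imaginary cone and reflection subgroups of Coxeter groups}, Dissertationes Math. \textbf{545} (2019).

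\bibitem[Fio26]{Fio} E.~Fioravanti, \emph{The Twist Conjecture and the Isomorphism Problem for Coxeter groups}, arXiv:2608.28348.

\bibitem[FHM06]{FHM} W.~N. Franzsen, R.~B. Howlett and B.~M\"uhlherr, \emph{Reflections in abstract Coxeter groups}, Comment. Math. Helv. \textbf{81} (2006), 665--697.

\bibitem[HMN18]{HMN} R.~B. Howlett, B.~M\"uhlherr and K.~Nuida, \emph{Intrinsic reflections and strongly rigid Coxeter groups}, Proc. Lond. Math. Soc. \textbf{116} (2018), 534--574.

\bibitem[Kra09]{Kra} D.~Krammer, \emph{The conjugacy problem for Coxeter groups}, Groups Geom. Dyn. \textbf{3} (2009), 71--171.

\bibitem[MV00]{MV} G.~A. Margulis and \`E.~B. Vinberg, \emph{Some linear groups virtually having a free quotient}, J. Lie Theory \textbf{10} (2000), 171--180.

\bibitem[MT09]{MT} M.~Mihalik and S.~Tschantz, \emph{Visual decompositions of Coxeter groups}, Groups Geom. Dyn. \textbf{3} (2009), 173--198.

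\bibitem[Moi13]{Moi} C.~Moioli, \emph{Graphes de groupes et groupes co-hopfiens}, PhD thesis, Universit\'e de Toulouse, 2013.

\bibitem[MPS20]{MPS} B.~M\"uhlherr, G.~Paolini and S.~Shelah, \emph{First-order aspects of Coxeter groups}, arXiv:2010.13161.

\bibitem[Sel97]{Sela} Z.~Sela, \emph{Structure and rigidity in (Gromov) hyperbolic groups and discrete groups in rank $1$ Lie groups II}, Geom. Funct. Anal. \textbf{7} (1997), 561--593.

\bibitem[Ser80]{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\end{thebibliography}

\end{document}
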